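\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\LL}{\mathbb L}
\newcommand{\GE}{\mathbb G}
\newcommand{\HH}{\mathfrak H}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\ssl}{\mathfrak{sl}}
\newcommand{\uu}{\mathfrak u}
\newcommand{\oo}{\mathfrak o}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\MI}{\mathcal{MI}}
\newcommand{\Zsv}{\mathcal Z^{\mathrm{sv}}}
\newcommand{\Je}{J^{\mathrm{eqv}}}
\newcommand{\av}{\mathsf a}
\newcommand{\bv}{\mathsf b}
\newcommand{\tv}{\mathsf t}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Lim}{Lim}

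\begin{document}
\title{An elementary construction of equivariant Eisenstein integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Iterated integrals of holomorphic Eisenstein series are not modular. Brown discovered that they can be combined with their complex conjugates, in every length, into real analytic functions on the upper half plane $\HH$ which satisfy
\begin{equation}\label{modular}
f(\gamma\tau)=(c\tau+d)^r(c\overline\tau+d)^sf(\tau)\qquad\hbox{for all }\gamma=\begin{pmatrix}a&b\\c&d\end{pmatrix}\in\SL_2(\Z)\ ,
\end{equation}
and that the only constants needed are single-valued multiple zeta values. This is the main theorem of \cite{B1} (theorem 10.1 there). Its proof was deferred to \cite{B2}, where it rests on the Hodge and Tannakian theory of completed fundamental groups.

This note gives an elementary proof, for the same space of functions. Let $\rho_\tau$ be the monodromy of the KZB equation on the punctured elliptic curve of modulus $\tau$, and let $S(\tau)$ be the outer automorphism of a free Lie algebra which carries $\overline{\rho_\tau}$ to $\rho_\tau$. There are three steps.
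\begin{enumerate}
\item The function $S$ is equivariant, because isomorphic curves have the same monodromy.
\item It equals $JS_\infty\overline J^{-1}$, where $J$ is a generating series of iterated Eisenstein integrals. The equation which defines the constant $S_\infty$ turns out to be the one which defines single-valued multiple zeta values.
\item After a constant factor is removed, the coefficients of $S$ are Brown's functions. Their properties are read off from the action of $\GL_2$.
\end{enumerate}
We assume only classical formulae for the Kronecker function, the definition of the Drinfeld associator, and textbook Lie theory.

\section{The space $\MI^E$}

\subsection{First definitions}
For $\tau\in\HH$ put $\ell=2\pi i\tau$, $q=e^\ell$ and $\LL=\log|q|=\frac12(\ell+\overline\ell)$. Let $\mathcal M_{r,s}$ be the space of real analytic solutions of \eqref{modular} with an expansion in $\C[[q,\overline q]][\LL^\pm]$, and let $\mathcal M=\bigoplus\mathcal M_{r,s}$. The total weight is $w=r+s$. On $\mathcal M_{r,s}$ set
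$$\partial=2\LL\,\partial_\ell+r\ ,\qquad\overline\partial=2\LL\,\partial_{\overline\ell}+s\ ,\qquad\Delta=-\overline\partial\partial+r(s-1)\ .$$
The Maass operators $\partial,\overline\partial$ are derivations of $\mathcal M$ of bidegrees $(1,-1)$ and $(-1,1)$. Both kill $\LL\in\mathcal M_{-1,-1}$, and $\overline\partial$ kills holomorphic modular forms. For $w=r+s>0$ even and $r,s\geq0$, the Eisenstein series are
$$\GE_{w+2}=\frac{(w+1)!}{2}\sum_\lambda\frac1{\lambda^{w+2}}\ ,\qquad
\mathcal E_{r,s}=\frac{w!}{2}\sum_\lambda\frac{\LL}{\lambda^{r+1}(-\overline\lambda)^{s+1}}\ ,$$
summed over the non-zero points of $\Lambda=2\pi i(\Z\tau+\Z)$. Each $\GE_{w+2}$ lies in $\Q[[q]]$ and has a non-zero constant term. Let $E$ be their $\Q$-span.

\subsection{Single-valued multiple zeta values}
Let $x_0,x_1$ be non-commuting variables. The Drinfeld associator $Z(x_0,x_1)$ is characterised as follows \cite{Dr}. Any invertible solution of $\frac{df}{ds}=\big(\frac{x_0}s+\frac{x_1}{s-1}\big)f$ on $(0,1)$ satisfies, coefficient by coefficient,
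\begin{equation}\label{Zdef}
f(1-\delta)f(\delta)^{-1}=\delta^{x_1}Z\,\delta^{-x_0}+O(\delta^{1/2})\qquad\hbox{as }\delta\to0\ .
\end{equation}
It is real, has no linear term, and is group-like, i.e., the exponential of a Lie series. Deligne's associator $W(x_0,x_1)$ is the solution of
\begin{equation}\label{Wdef}
Z(x_0,x_1)=W\cdot Z(-x_0,-W^{-1}x_1W)\ .
\end{equation}
It is found by iteration from $W=1$, so it too is group-like without linear term. The coefficients in $W$ of the words of length $h$ are the \emph{single-valued multiple zeta values} of weight $h$. This is the definition in \cite{SV}, \S5, up to the order of words and the sign of $x_1$. Let $\Zsv$ be the $\Q$-algebra they generate, and $\Zsv_h$ the finite-dimensional span of their products of weight $\leq h$. It is zero for $h<0$.

\subsection{Statement}
\begin{thm}[Brown]\label{main}
There is a bigraded $\Zsv$-submodule $\MI^E\subset\mathcal M$ such that:
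\begin{enumerate}
\item It is generated by computable combinations of real and imaginary parts of regularised iterated Eisenstein integrals.
\item $\MI^E[\LL^\pm]$ is a ring, closed under complex conjugation.
\item It has an increasing filtration $\MI^E_k$ by length, and another by $M$-degree, indexed by even integers. Both $\LL$ and the $\mathcal E_{r,s}$ have $M$-degree $2$.
\item Its elements of given total weight and bounded $M$-degree form a finite-dimensional $\Q$-vector space.
\item An element of total weight $w$ and $M$-degree $\leq2m$ has an expansion
$$\sum_{k=-w}^m\LL^k\sum_{n,n'\geq0}a^{(k)}_{n,n'}\,q^n\overline q^{\,n'}\qquad\hbox{with}\quad a^{(k)}_{n,n'}\in\Zsv_{m-k}\ .$$
\item The operators $\partial,\overline\partial$ respect the $M$-filtration, with $E,\overline E$ in degree $0$, and
$$\partial\,\MI^E_k\subset\MI^E_k+E[\LL]\cdot\MI^E_{k-1}\ ,\qquad
\overline\partial\,\MI^E_k\subset\MI^E_k+\overline E[\LL]\cdot\MI^E_{k-1}\ .$$
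\item If $f\in\MI^E_k$ has total weight $w$, then
$$(\Delta+w)f\ \in\ (E+\overline E)[\LL]\cdot\MI^E_{k-1}+E\overline E[\LL]\cdot\MI^E_{k-2}\ .$$
\end{enumerate}
Moreover $\MI^E_0=\Zsv$, and $\MI^E_1$ is generated over $\Zsv$ by $1$ and the $\mathcal E_{r,s}$.
\end{thm}

As in \cite{B1,B2}, the combinations in (1) involve products of an integral with a conjugate integral, and are expanded in the basis $(X-\tau Y)^r(X-\overline\tau Y)^s$. A list of properties need not determine a space, so we also check in \S\ref{compare} that ours is the one defined in \cite{B2}.

\subsection{Earlier work}
The hard step in \cite{B2} is to compare the monodromy of $J$ with its complex conjugate over $\Zsv$. It draws on the relative completion of $\SL_2(\Z)$ and on mixed elliptic motives \cite{MMV,HM}. The construction was made explicit in \cite{D1,D2} and extended in \cite{SST}, in terms of motivic multiple zeta values and zeta generators. Here that step is replaced by \S\ref{sectMon} and \S\ref{sectConj}.

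The idea that these functions come from complex conjugation on the fundamental group of a punctured elliptic curve is Brown's \cite{B2}; see also \cite{BD}. Baune, Broedel and Moeckli \cite{BBM} compare the KZB monodromy with its conjugate in order to construct single-valued elliptic polylogarithms, and they degenerate their condition to genus zero. Their change of alphabet is essentially $S(\tau)$.

The KZB connection is due to \cite{CEE,LR}; see also \cite{Ha}. The results of \S\ref{sectMon} are versions of results of \cite{CEE,En}. We prove them afresh, which is quick because we work up to conjugation and need no base point at the puncture. The extension of genus zero automorphisms to genus one, and their splitting into a geometric and an $\SL_2$-invariant part, appear in \cite{En,HM,MMV}. What this note adds is the direct deduction of theorem \ref{main}.

\section{Derivations and iterated integrals}

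\subsection{Notation}
Let $L$ be the free Lie algebra over $\Q$ on $\av,\bv$, and put $\tv=[\bv,\av]$. Recall that commuting elements of $L$ are proportional. We work in $\C\langle\langle\av,\bv\rangle\rangle$, and analytic statements are meant coefficient by coefficient. The group $\GL_2$ acts by linear substitutions in $\av,\bv$. Let $V_w$ be the $\GL_2$-module of commutative homogeneous polynomials of degree $w$ in $\av,\bv$ over $\Q$.

Let $\oo$ be the Lie algebra of derivations of $L$ of positive degree, modulo inner derivations, and let $\Out$ be the associated pro-unipotent group. Its complex points are the automorphisms of the completion of $L\otimes\C$ which are the identity modulo degree $\geq2$, taken modulo conjugation by group-like series. Set
$$X=\bv\ ,\qquad Y=2\pi i\,\av\ ,\qquad B=B_\tau=X-\tau Y=\bv-\ell\av\ .$$
A bar denotes the antilinear algebra automorphism which fixes $X$ and $Y$. Thus $\overline\av=-\av$ and $\overline B=\bv+\overline\ell\av$. It acts on derivations and automorphisms by conjugation. For $\gamma$ as in \eqref{modular}, the substitution $[\gamma]:(X,Y)\mapsto(aX+bY,cX+dY)$ commutes with the bar. Writing $j=c\tau+d$ and $\kappa=c/(2\pi ij)$, we have
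\begin{equation}\label{gammaB}
[\gamma]B_{\gamma\tau}=B_\tau/j\ ,\qquad[\gamma]\av=j(\av+\kappa B_\tau)\ .
\end{equation}
A function $\Phi:\HH\to\Out(\C)$ is \emph{equivariant} if $[\gamma]\Phi(\gamma\tau)[\gamma]^{-1}=\Phi(\tau)$ for all $\gamma$.

\subsection{Reminders on Tsunogai's derivations}
Let $v=\ad\bv$. If $\varphi(x,y)$ is a quotient of power series such that $\varphi(x,y)-\varphi(y,x)=\sum c_{ik}x^iy^k$ is a power series, write $\langle\varphi\rangle=\frac12\sum c_{ik}[v^i\av,v^k\av]$. Then
$$\langle x^iy^k\rangle=[v^i\av,v^k\av]\ ,\qquad v\langle\varphi\rangle=\langle(x+y)\varphi\rangle\ .$$
For even $k\geq0$, the derivation $\varepsilon_k$ of \cite{Ts} is given by
\begin{equation}\label{eps}
\varepsilon_k(\bv)=-v^k\av\ ,\qquad\varepsilon_k(\av)=\Big\langle\frac{x^k}{x+y}\Big\rangle\ ,\qquad\hbox{so that}\quad\varepsilon_k(\tv)=0\ .
\end{equation}
In particular $\varepsilon_0\in\ssl_2$, and $e^{\ell\varepsilon_0}$ is the substitution $(\av,\bv)\mapsto(\av,B)$.

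Let $n\geq1$. The derivation $\varepsilon_{2n+2}$ has $\av$-degree $1$ and $\bv$-degree $2n+1$. Its bracket with the derivation $(\av,\bv)\mapsto(\bv,0)$ kills $\bv$ and $\tv$. The value of this bracket on $\av$ therefore commutes with $\bv$, and vanishes. So $\varepsilon_{2n+2}$ is a highest weight vector, and there is an embedding $\varepsilon:V_{2n}\to\mathrm{Der}\,L$ with
\begin{equation}\label{epsequiv}
\varepsilon(\bv^{2n})=\varepsilon_{2n+2}\ ,\qquad g\,\varepsilon(P)\,g^{-1}=\det(g)\,\varepsilon(gP)\quad\hbox{for }g\in\GL_2\ .
\end{equation}
Let $\uu$ be the Lie algebra generated by the $\varepsilon(V_{2n})$, $n\geq1$, and $U$ its pro-unipotent group. Since $[\uu,\uu]$ lies in $\av$-degrees $\geq2$, it contains no $\varepsilon_{2n+2}$. Hence
\begin{equation}\label{uab}
\uu/[\uu,\uu]\cong\textstyle\bigoplus_{n\geq1}V_{2n}
\end{equation}
as $\SL_2$-modules. An inner derivation which kills $\tv$ is a multiple of $\ad\tv$, whereas $\uu$ starts in degree $4$. We may therefore regard $U$ as a subgroup of $\Out$.

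\subsection{Iterated Eisenstein integrals}
The Weierstrass function of $\Lambda$ is
$$\wp(x)=x^{-2}+\sum_{n\geq1}p_nx^{2n}\ ,\qquad\hbox{where}\quad p_n=p_n(q)=\frac2{(2n)!}\,\GE_{2n+2}\ .$$
Consider the equation
\begin{equation}\label{Jdef}
\partial_\ell J=\Omega J\ ,\qquad\Omega=-\sum_{n\geq1}p_n\,\varepsilon(B^{2n})\ .
\end{equation}
Let $J$ be the solution obtained by Picard iteration from $1$, always choosing the primitive in $\Q[[q]][\ell]$ with no term in $q^0\ell^0$. Its coefficients are, by definition, combinations of regularised iterated Eisenstein integrals.

If $f=P(\ell)+O(q^\delta)$ as $\tau\to i\infty$ along the imaginary axis, with $P$ a polynomial and $\delta>0$, put $\Lim f=P(0)$. This is a ring homomorphism, and $\Lim J=1$. Applying it in $\tau'$ to $J(\tau)J(\tau')^{-1}\in U(\C)$ shows that $J(\tau)\in U(\C)$.

\section{Monodromy on a punctured elliptic curve}\label{sectMon}

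\subsection{The Kronecker function}
We use the following facts from \cite{Za}, \S3. There is a meromorphic function $F(u,v)=F_\tau(u,v)$, symmetric in $u,v$, whose only singularities are simple poles along $u\in\Lambda$ and $v\in\Lambda$, such that
\begin{gather}
F(u+m\ell+2\pi in,v)=e^{-mv}F(u,v)\qquad(m,n\in\Z)\ ,\label{Fell}\\
F_{\gamma\tau}(u/j,v/j)=j\,e^{\kappa uv}F_\tau(u,v)\ ,\label{Fmod}\\
F(u,v)=\frac{e^u}{e^u-1}+\frac1{e^v-1}-2\sum_{k,n\geq1}q^{kn}\sinh(ku+nv)\ .\label{Fq}
\end{gather}
The last formula holds for $|\mathrm{Re}\,u|,|\mathrm{Re}\,v|<|\LL|$, and implies $\partial_\ell F=\partial_u\partial_vF$. Writing $F(x)$ for $F(u,x)$, we also have the classical identity
\begin{equation}\label{Fay}
F(x)F'(y)-F(y)F'(x)=\big(\wp(x)-\wp(y)\big)F(x+y)\ .
\end{equation}
Indeed, for generic $u,y$ both sides have polar part $F(y)x^{-2}+F'(y)x^{-1}$ at $x=0$, and no other poles modulo $\Lambda$. Their difference is an entire function of $x$ with multipliers $1$ and $e^{-u}$, so its Fourier coefficients vanish.

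\subsection{The KZB equation}
From now on $v=\ad B$, also in the notation $\langle\varphi\rangle$. Since $\tv=v\av$, we write $v^{-1}\tv=\av$. Expanding at $v=0$, define Lie series
$$K=F(u,v)\,\tv=\av+\cdots\ ,\qquad H=\big(\partial_vF(u,v)+\wp(v)\big)\,\tv\ .$$
Let $\Pi$ be the fundamental group of $(\C\setminus\Lambda)/\Lambda$, acting on the right of the universal cover. Real coordinates in the basis $\ell,2\pi i$ make it independent of $\tau$. It is freely generated by the two sides
$$\alpha=[u_0,u_0+2\pi i]\ ,\qquad\beta=[u_0,u_0-\ell]\ ,\qquad u_0=\ell/2-\pi i\ ,$$
of the period parallelogram centred at $0$.

Let $f$ be a group-like solution of $\partial_uf=Kf$ on the universal cover. If $g\in\Pi$ covers the translation by $\lambda=m\ell+2\pi in$, then $e^{mB}f(ug)$ is another solution, by \eqref{Fell}. The formula
\begin{equation}\label{rhodef}
e^{mB}f(ug)=f(u)\,\rho_\tau(g)
\end{equation}
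thus defines a homomorphism $\rho_\tau$ from $\Pi$ to group-like series. Changing $f$ conjugates it, and we write $\sim$ for conjugacy. Modulo degree $\geq2$,
$$\rho_\tau(g)\equiv1+mB+\lambda\av=1+mX+nY\ .$$
Call a homomorphism with this property \emph{normalised}. If $\rho$ is normalised, then so is $\overline\rho$, and $\log\rho(\alpha),\log\rho(\beta)$ freely generate the completed Lie algebra. Consequently
\begin{equation}\label{torsor}
\Out(\C)\hbox{ acts simply transitively on }\{\hbox{normalised homomorphisms}\}/\!\sim\ .
\end{equation}

\begin{lem}\label{lemmod}
For each $\gamma\in\SL_2(\Z)$ there is an automorphism $\gamma_*$ of $\Pi$ such that $[\gamma]\circ\rho_{\gamma\tau}\circ\gamma_*\sim\rho_\tau$.
\end{lem}
\begin{proof}
Lift the isomorphism $u\mapsto u/j$ between the two curves to their universal covers, and let $\gamma_*$ be the induced map. By \eqref{gammaB} and \eqref{Fmod},
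$$j^{-1}[\gamma]K_{\gamma\tau}(u/j)=e^{\kappa uv}\,vF_\tau(u,v)\,(\av+\kappa B)=e^{\kappa uv}K_\tau(u)+\kappa B\ .$$
Hence $[\gamma]f_1(u/j)=e^{\kappa uB}f(u)$ defines a solution $f_1$ at $\gamma\tau$. The integer $m$ attached to $\gamma_*g$ is $m_1=dm-cn$, and $m_1/j+\kappa\lambda=m$. Applying $[\gamma]$ to the left side of \eqref{rhodef} for $f_1$ and $\gamma_*g$ therefore gives
$$e^{m_1B/j}e^{\kappa(u+\lambda)B}f(ug)=e^{\kappa uB}f(u)\,\rho_\tau(g)\ .\qedhere$$
\end{proof}

\subsection{Dependence on $\tau$}
\begin{lem}\label{lemiso}
The conjugacy class of $J(\tau)^{-1}\circ\rho_\tau$ does not depend on $\tau$.
\end{lem}
\begin{proof}
The operator $\nabla=\partial_\ell-\Omega=J\partial_\ell J^{-1}$ is a derivation. By \eqref{eps} and \eqref{epsequiv},
$$\nabla\tv=0\ ,\qquad\nabla B=-v^2\wp(v)\,\av\ ,\qquad\nabla\av=\Big\langle\frac{x^2\wp(x)}{x+y}\Big\rangle\ .$$
For $k\geq0$ the Leibniz rule gives
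$$\nabla(v^k\tv)=\sum_{i=0}^{k-1}v^i[\nabla B,v^{k-1-i}\tv]=-\big\langle xy\,\wp(x)\big((x+y)^k-y^k\big)\big\rangle\ ,$$
and the two outer expressions also agree for $k=-1$. Since $\partial_\ell F=\partial_u\partial_vF$,
\begin{align*}
\partial_uH-\nabla K&=\big\langle xy\,\wp(x)\big(F(x+y)-F(y)\big)\big\rangle\\
&=\big\langle xy\,F(x)\big(F'(y)+\wp(y)\big)\big\rangle=[K,H]\ .
\end{align*}
The middle equality is \eqref{Fay}, once both sides are antisymmetrised in $x,y$. Thus the connection $d-J^{-1}(K)\,du-J^{-1}(H)\,d\ell$ is flat. Applying $J$ to a group-like flat section, we obtain $f(u,\tau)$ with $\partial_uf=Kf$ and $\nabla f=Hf$.

Let $\tilde f=e^{mB}f(ug,\tau)$. We have $\nabla(e^{mB})e^{-mB}=\frac{e^{mv}-1}v\nabla B$, and $e^{mv}\partial_vF(u+\lambda,v)=\partial_vF-mF$ by \eqref{Fell}. Therefore
$$(\nabla\tilde f)\tilde f^{-1}=(1-e^{mv})\wp(v)\,\tv+e^{mv}(mK+H)(u+\lambda)=H(u)\ .$$
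So $\rho_\tau(g)=f^{-1}\tilde f$ is killed by $\nabla$, which means that $J^{-1}\rho_\tau(g)$ is constant.
\end{proof}

\subsection{The limit at the cusp}
From now on we evaluate $Z$ and $W$ at
\begin{equation}\label{x01}
x_0=\frac{\ad\bv}{e^{\ad\bv}-1}\,\av\ ,\qquad x_1=-e^{\bv}x_0e^{-\bv}=-x_0-\tv\ .
\end{equation}
Define a normalised homomorphism by $\rho_\infty(\alpha)=e^{2\pi ix_0}$ and $\rho_\infty(\beta)=e^{-\bv}Z(x_0,x_1)$.

\begin{prop}\label{proprho}
For all $\tau\in\HH$ we have $\rho_\tau\sim J(\tau)\circ\rho_\infty$.
\end{prop}
\begin{proof}
Take $f(u_0)=1$, and let $\tau\to i\infty$ along the imaginary axis. Let $y_0,y_1$ be \eqref{x01} with $B$ in place of $\bv$. On both segments $|\mathrm{Re}\,u|\leq|\ell|/2$, so \eqref{Fq} gives
$$K\approx y_0+s\,\tv=(1-s)y_0-sy_1\ ,\qquad s=e^u/(e^u-1)\ .$$
Here $\approx$ allows an error $O(q^\delta)$ for some $\delta>0$. The coefficients of $K$ and the lengths of the segments are bounded by powers of $|\ell|$, so such errors remain of this kind in iterated integrals.

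On $\alpha$ we have $s\approx0$. On $\beta$ we have $du=ds/s(1-s)$, and $s$ runs along the real line from $s_0=q^{1/2}/(1+q^{1/2})$ to $1-s_0$. By \eqref{Zdef},
$$\rho_\tau(\alpha)\approx e^{2\pi iy_0}\ ,\qquad\rho_\tau(\beta)\approx e^{-B}e^{\ell y_1/2}\,Z(y_0,y_1)\,e^{-\ell y_0/2}\ .$$
The coefficients on the right are polynomials in $\ell$. Setting $\ell=0$ gives $\Lim\rho_\tau=\rho_\infty$. The automorphism $P(\tau)$ with $P\circ\rho_\infty=\rho_\tau$ depends polynomially on $\rho_\tau(\alpha),\rho_\tau(\beta)$, so $\Lim P=1$. The class of $J^{-1}P$ in $\Out(\C)$ is constant by lemma \ref{lemiso} and \eqref{torsor}. Applying $\Lim$ shows that it is trivial.
\end{proof}

\section{Complex conjugation}\label{sectConj}

\subsection{An equivariant automorphism}
\begin{defn}
Using \eqref{torsor}, define $S(\tau),S_\infty\in\Out(\C)$ by
$$S(\tau)\circ\overline{\rho_\tau}\sim\rho_\tau\ ,\qquad S_\infty\circ\overline{\rho_\infty}\sim\rho_\infty\ .$$
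\end{defn}

\begin{prop}\label{propS}
The function $S$ is equivariant, and satisfies $\overline S=S^{-1}$ and $S=JS_\infty\overline J^{-1}$. The class $S_\infty$ is represented by the automorphism
\begin{equation}\label{Sinfty}
x_0\mapsto x_0\ ,\qquad e^{-\bv}\mapsto e^{-\bv}\,W(x_0,x_1)\ .
\end{equation}
\end{prop}
\begin{proof}
By lemma \ref{lemmod} and its complex conjugate, $[\gamma]S(\gamma\tau)[\gamma]^{-1}$ carries the class of $\overline{\rho_\tau}$ to that of $\rho_\tau$. So does $\overline S^{-1}$, and so does $JS_\infty\overline J^{-1}$ by proposition \ref{proprho}. All three are therefore equal to $S(\tau)$.

Since $x_0,\bv$ are free generators, \eqref{Sinfty} defines an automorphism. It fixes $\overline{\rho_\infty}(\alpha)=e^{2\pi ix_0}$. By \eqref{x01} it sends $x_1$ to $W^{-1}x_1W$. Hence it sends $\overline{\rho_\infty}(\beta)=e^{-\bv}Z(-x_0,-x_1)$ to
$$e^{-\bv}\,W\,Z(-x_0,-W^{-1}x_1W)\ ,$$
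which is $\rho_\infty(\beta)$ by \eqref{Wdef}.
\end{proof}

To keep track of weights, let $R_h$ be the $\Q[[q,\overline q]]$-span of the products $\zeta\,\ell^i\,\overline\ell{}^k$ with $i,k\geq0$ and $\zeta\in\Zsv_{h-i-k}$. Call an element of $\Out$, possibly depending on $\tau$, \emph{admissible} if for every $h$ the part of its logarithm of $\av$-degree $h$ has coefficients in $R_h$. Since $R_hR_{h'}\subset R_{h+h'}$, this property is preserved by rational polynomial operations which respect the $\av$-degree, such as products and inverses.

The part of $\Omega$ of $\av$-degree $h$ has coefficients in $\ell^{h-1}\Q[[q]]$, and an integration raises the degree in $\ell$ by at most one. So $J$ and $\overline J$ are admissible. So is $S_\infty$, by \eqref{Sinfty}, because $x_0,x_1$ are rational and of $\av$-degree one.

\subsection{Removing a constant factor}
Choose a $\GL_2$-stable complement $\mathfrak p$ to $\uu$ in $\oo$, over $\Q$. Solving degree by degree, one writes every element of $\Out$ uniquely as an element of $U$ times the exponential of a series in $\mathfrak p$. The two factors are given by rational $\GL_2$-equivariant polynomials. In particular
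\begin{equation}\label{factor}
S_\infty=\eta\,\phi\ ,\qquad\eta\in U(\C)\ ,\quad\log\phi\hbox{ a series in }\mathfrak p\otimes\C\ ,
\end{equation}
and $\eta,\phi$ are admissible. We shall show that $\phi$ commutes with $\SL_2$.

Let $G=U\rtimes\SL_2$. The form $\Omega\,d\ell$ is equivariant by \eqref{gammaB} and \eqref{epsequiv}. Hence $[\gamma]J(\gamma\tau)$ also solves \eqref{Jdef}, and
\begin{equation}\label{Cdef}
[\gamma]J(\gamma\tau)=J(\tau)\,C_\gamma\qquad\hbox{with}\quad C_\gamma\in G(\C)\ ,\quad C_{\gamma\gamma'}=C_{\gamma'}C_\gamma\ .
\end{equation}

\begin{lem}[cf.\ \cite{HM}]\label{lemdense}
The $C_\gamma$ are Zariski dense in $G$.
\end{lem}
\begin{proof}
Setting $q=0$ in the expansion of $J$ gives $e^{\ell\varepsilon_0}e^{\ell N}$, where
$$N=-\varepsilon_0-\sum_{n\geq1}p_n(0)\,\varepsilon_{2n+2}\ ,$$
as one sees by differentiating. For $T:\tau\mapsto\tau+1$ we have $[T]=e^{-2\pi i\varepsilon_0}$. Applying $\Lim$ to \eqref{Cdef} gives $C_T=e^{2\pi iN}$.

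Work over $\C$, and truncate in any degree so that $G$ is finite-dimensional. The Lie algebra $\mathfrak h$ of the Zariski closure contains the nilpotent element $N$ and surjects onto $\ssl_2$. By the Levi--Malcev theorem, some $U(\C)$-conjugate $\mathfrak h'$ of $\mathfrak h$ contains $\ssl_2$. Then $\mathfrak h'\cap\uu$ is $\ssl_2$-stable, and contains an element congruent to $\sum p_n(0)\varepsilon_{2n+2}$ modulo $[\varepsilon_0,\uu]+[\uu,\uu]$. As $p_n(0)\neq0$ and $\bv^{2n}\notin\varepsilon_0V_{2n}$, this element has a non-zero component in every summand of \eqref{uab}. The summands are irreducible and pairwise non-isomorphic, so $\mathfrak h'\cap\uu$ surjects onto $\uu/[\uu,\uu]$. By nilpotence it equals $\uu$.
\end{proof}

\begin{thm}\label{thmJ}
The element $\phi$ normalises $U$ and commutes with $\SL_2$. The function
\begin{equation}\label{Jeqv}
\Je=S\phi^{-1}=J\cdot\eta\cdot\phi\,\overline J^{-1}\phi^{-1}
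\end{equation}
takes values in $U(\C)$, and is equivariant and admissible.
\end{thm}
\begin{proof}
By \eqref{Cdef}, the equivariance of $JS_\infty\overline J^{-1}$ says that
\begin{equation}\label{CCbar}
C_\gamma=S_\infty\overline{C_\gamma}\,S_\infty^{-1}\qquad\hbox{in }\Out\rtimes\SL_2\ .
\end{equation}
By lemma \ref{lemdense}, $S_\infty$ normalises $G$. Hence $S_\infty$ and $\phi$ normalise $U=G\cap\Out$. For $g\in\SL_2(\C)$, the commutator $gS_\infty g^{-1}S_\infty^{-1}$ lies in $G\cap\Out=U$. So $gS_\infty g^{-1}\in U\phi$, and the uniqueness of the factorisation \eqref{factor} gives $g\phi g^{-1}=\phi$. The rest follows from proposition \ref{propS}.
\end{proof}

\section{Modular forms from covariants}

\subsection{Definition of $\MI^E$}
Let $\mathcal U$ be the enveloping algebra of $\uu$, and $I$ its augmentation ideal. A \emph{covariant of type $(w,m)$} is a $\Q$-linear map $c:\mathcal U\to V_w$ such that
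$$c(gxg^{-1})=\det(g)^m\,g\,c(x)\qquad\hbox{for }g\in\GL_2\ .$$
It has \emph{length} $\leq k$ if it kills $I^{k+1}$. It vanishes outside degree $w+2m$. It can therefore be evaluated on $U(\C)$, and the covariants of a given type form a finite-dimensional space.

Let $c^{r,s}(x)$ be the coefficient of $\bv^r\av^s$ in $c(x)$. It only depends on the part of $x$ of $\av$-degree $m+s$. Taking $s=0$ shows that $m\geq0$ if $c\neq0$. By complete reducibility, the $c^{r,s}$ span the graded dual of $\mathcal U$, which is the ring of polynomial functions on $U$.

\begin{defn}\label{defMI}
For a covariant $c$ of type $(w,m)$, define functions $c_{r,s}$ on $\HH$ by
\begin{equation}\label{components}
c(\Je)=\sum_{r+s=w}c_{r,s}\,B^r\overline B{}^s\ ,
\end{equation}
with $c_{r,s}=0$ if $r<0$ or $s<0$. Let $\MI^E$ be their $\Zsv$-span, and $\MI^E_k$ the span of those with $c$ of length $\leq k$. The part of $M$-degree $\leq2n$ is the $\Q$-span of the $\zeta c_{r,s}$ with $\zeta\in\Zsv_{n-m}$. In $\MI^E[\LL^\pm]$, we give $\LL$ the $M$-degree $2$.
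\end{defn}

The substitution $\mu:(\av,\bv)\mapsto(\overline B,B)$ has determinant $2\LL$. Therefore
\begin{equation}\label{frame}
c_{r,s}=(2\LL)^m\,c^{r,s}(\mathcal J)\ ,\qquad\hbox{where}\quad\mathcal J=\mu^{-1}\Je\mu\ \in\ U(\C)\ .
\end{equation}

We now prove theorem \ref{main}. Part (1) follows from \eqref{Jeqv} and \eqref{components}. In each degree, $\eta$ and $\phi$ are computed in finitely many steps from \eqref{Wdef}, \eqref{Sinfty} and \eqref{factor}.

\subsection{Expansions and finiteness}
By equivariance and \eqref{gammaB}, $c_{r,s}$ satisfies \eqref{modular}. By admissibility, $c^{r,s}(\Je)\in R_{m+s}$. Substituting
$$2\LL\,\av=\overline B-B\ ,\qquad2\LL\,\bv=\overline\ell B+\ell\overline B$$
shows that $\LL^wc_{r,s}\in R_{m+w}$. Write this function as a polynomial in $\ell$ and $\LL$, using $\overline\ell=2\LL-\ell$. It is invariant under $\tau\mapsto\tau+1$, which translates $\ell$ and fixes $q,\overline q,\LL$. A periodic polynomial is constant, so we may set $\ell=0$. This proves (5), and shows that $c_{r,s}\in\mathcal M_{r,s}$.

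Part (4) holds because each $\Zsv_h$, and the space of covariants of each type, is finite-dimensional.

\subsection{Products and conjugates}
By \eqref{frame}, $\MI^E[\LL^\pm]$ is spanned over $\Zsv[\LL^\pm]$ by the values at $\mathcal J$ of all rational polynomial functions on $U$. It is therefore a ring.

Since $\overline S=S^{-1}$, we have $\overline{\Je}=\iota(\Je)$, where $\iota(x)=\phi^{-1}x^{-1}\overline\phi{}^{-1}$. The map $\iota$ sends $U$ to a coset of $U$, and this coset contains $\overline{\Je}$, so it is $U$. Also $\iota$ is polynomial, commutes with $\SL_2$, and is defined over $\Zsv$. Decomposing by degree and along a $\Q$-basis of $\Zsv$, we see that $c\circ\iota$ is a $\Zsv$-linear combination of covariants. Finally $\overline{c(x)}=(-1)^mc(\overline x)$, so
$$\overline{c_{r,s}}=(-1)^m(c\circ\iota)_{s,r}\ \in\ \MI^E\ .$$
This proves (2).

\subsection{Differential equations}
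The homogeneous parts of $\log\phi$ are $\SL_2$-invariant, so they have equal degrees in $\av$ and $\bv$. By theorem \ref{thmJ} and the admissibility of $\phi$,
$$\phi\,\varepsilon(P)\,\phi^{-1}=\sum_{h\geq0}\varepsilon^{(h)}(P)\ ,\qquad\varepsilon^{(0)}=\varepsilon\ ,$$
where $\varepsilon^{(h)}:V_{2n}\to\uu\otimes\Zsv_h$ is $\SL_2$-equivariant with image in degree $2n+2+2h$. From \eqref{Jeqv} and $\overline{\varepsilon(P)}=-\varepsilon(\overline P)$ we obtain
$$\partial_\ell\Je=-\sum_np_n\,\varepsilon(B^{2n})\,\Je\ ,\qquad
\partial_{\overline\ell}\Je=-\sum_{n,h}\overline{p_n}\,\Je\,\varepsilon^{(h)}(\overline B{}^{2n})\ .$$
Apply $2\LL\partial_\ell$ and $2\LL\partial_{\overline\ell}$ to \eqref{components}, using $2\LL\,\partial_\ell B=B-\overline B=-2\LL\,\partial_{\overline\ell}\overline B$, and conjugate by $\mu$. The result is
\begin{equation}\label{diffeq}
\begin{aligned}
\partial c_{r,s}-(r+1)c_{r+1,s-1}&=-\sum_n(2\LL)^m\,p_n\;c^{r,s}\big(\varepsilon(\bv^{2n})\,\mathcal J\big)\ ,\\
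\overline\partial c_{r,s}-(s+1)c_{r-1,s+1}&=-\sum_{n,h}(2\LL)^{m-h}\,\overline{p_n}\;c^{r,s}\big(\mathcal J\,\varepsilon^{(h)}(\av^{2n})\big)\ .
\end{aligned}
\end{equation}
The sums are finite for reasons of degree.

\begin{lem}\label{lemCG}
Let $c$ have type $(w,m)$ and length $\leq k$. Let $\xi$ lie in a copy of $V_{2n}$ in the part of $\uu$ of degree $2n+2+2h$. Then $x\mapsto c^{r,s}(\xi x)$ and $x\mapsto c^{r,s}(x\xi)$ are linear combinations of coefficients of covariants of length $\leq k-1$ and types $(w',m')$ with $m'<m-h$.
\end{lem}
\begin{proof}
As $r,s,\xi$ vary, either family of linear forms spans a quotient of the $\SL_2$-module $V_w\otimes V_{2n}$. Its constituents $V_{w'}$ have $w'\geq w-2n$. These forms kill $I^k$, and are supported in degree $w'+2m'=w+2m-2n-2-2h$.
\end{proof}

Denote the right sides of \eqref{diffeq} by $A_{r,s}$ and $A'_{r,s}$, taken to be zero if an index is negative. By the lemma and \eqref{frame}, they are sums of terms
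$$\GE_{2n+2}\,\LL^{m-m'}c'_{r',s'}\qquad\hbox{and}\qquad\zeta\,\overline{\GE}_{2n+2}\,\LL^{m-h-m'}c'_{r',s'}\quad(\zeta\in\Zsv_h)$$
respectively, where $c'$ has length $\leq k-1$ and the powers of $\LL$ are positive. Every term has $M$-degree $\leq2m$. This proves (6).

Substituting \eqref{diffeq} into the definition of $\Delta$ gives
$$(\Delta+w)\,c_{r,s}=-(r+1)A'_{r+1,s-1}-\overline\partial A_{r,s}\ .$$
Since $\overline\partial$ kills $E[\LL]$, a second application of (6) proves (7).

\subsection{Lengths zero and one}
By \eqref{uab}, $\mathcal U/I^2\cong\Q\oplus\bigoplus_{n\geq1}V_{2n}$. A covariant of length zero is a multiple of the augmentation, so $\MI^E_0=\Zsv$. Any other covariant of length $\leq1$ is a multiple of the projection $c$ onto some $V_w$, which has type $(w,1)$. For this $c$, the only non-zero right sides in \eqref{diffeq} are
$$A_{w,0}=-\frac4{w!}\,\LL\,\GE_{w+2}\ ,\qquad A'_{0,w}=-\frac4{w!}\,\LL\,\overline{\GE}_{w+2}\ .$$
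Termwise differentiation shows that the functions $-\frac4{w!}\mathcal E_{r,s}$ satisfy the same system. Hence $\sum(c_{r,s}+\frac4{w!}\mathcal E_{r,s})B^r\overline B{}^s$ is a constant vector. It is invariant under $\SL_2(\Z)$, so it vanishes, and
$$c_{r,s}=-\frac4{w!}\,\mathcal E_{r,s}\ .$$
This determines $\MI^E_1$ and the $M$-degree of $\mathcal E_{r,s}$. Together with definition \ref{defMI} it gives (3), and completes the proof of theorem \ref{main}.\qed

\begin{example}
One has $\log W=-2\zeta(3)[x_0+x_1,[x_0,x_1]]+\cdots$. By \eqref{Sinfty}, the lowest term of $\log S_\infty$ is the derivation $\av\mapsto0$, $\bv\mapsto2\zeta(3)[\tv,[\av,\tv]]$. Modulo inner derivations this is $-2\zeta(3)\,\varepsilon(\av^2)$. It contributes $\zeta(3)\av^2$ to $\sum_{r+s=2}\mathcal E_{r,s}B^r\overline B{}^s$, and we recover the classical term $\frac14\zeta(3)\LL^{-2}$ in the expansion of $\mathcal E_{2,0}$.
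\end{example}

\subsection{Comparison with the original construction}\label{compare}
Up to conventions on signs and on left and right actions, the space in \cite{B2} is spanned by the components \eqref{components} of an equivariant function of the form
$$J'=J\,\eta'\,\phi'(\overline J)^{-1}\ .$$
Here $\eta'\in U(\Zsv)$, and $\phi'$ is an automorphism of $U$ which commutes with $\SL_2$.

\begin{prop}
Every such $J'$ gives the same space as $\Je$, with the same length filtration.
\end{prop}
\begin{proof}
Extend $\phi'$ to $G$ by the identity on $\SL_2$. By \eqref{Cdef}, the equivariance of $J'$ says that $C_\gamma=\eta'\phi'(\overline{C_\gamma})\eta'^{-1}$. By \eqref{CCbar} and lemma \ref{lemdense}, it follows that $\eta'\phi'(x)\eta'^{-1}=S_\infty xS_\infty^{-1}$ for all $x\in G$. Hence $J'=\Je\,\eta^{-1}\eta'$. The constant $\eta^{-1}\eta'\in U(\Zsv)$ commutes with every $[\gamma]$, and so with $\SL_2$. Right translation by it, or by its inverse, preserves the $\Zsv$-span of the covariants of length $\leq k$.
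\end{proof}

\end{document}
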